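\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sf{\mathbb{S}^{n-1}}
\newcommand\Ln{\mathcal{L}^n}
\newcommand\Hn{\mathcal{H}^{n-1}}
\newcommand\calT{\mathcal{T}}
\newcommand\corA{\mathscr{A}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\mb{m_{\mathrm{b}}}
\newcommand\ms{m_{\mathrm{s}}}
\newcommand\fh{f_{\mathrm{hom}}}
\newcommand\gh{g_{\mathrm{hom}}}
\newcommand\Fh{F_{\mathrm{hom}}}
\newcommand\polar{\frac{\mathrm{d}D^cu}{\mathrm{d}|D^cu|}}
\newcommand\res{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\err}{err}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
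\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Phase-field homogenisation with linear growth]{A short proof of stochastic homogenisation for phase-field functionals with linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colasanto, Focardi, and Zeppieri proved that Ambrosio--Tortorelli functionals with a stationary random integrand of linear growth $\Gamma$-converge almost surely to a cohesive free-discontinuity energy. We give a short proof of their theorem, under the same assumptions. Both $\Gamma$-inequalities follow from one covering lemma for $BV$ functions, with no use of integral representation, relaxation theorems, or the rank-one theorem. The surface cell formula follows from the ordinary $n$-dimensional subadditive ergodic theorem, once the cell problem is integrated over the position of the interface.
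\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit, as $\eps\to0$, of the random phase-field energies
\begin{equation}\label{e:intro}
F_\eps(\omega)(u,v,A)=\int_A\Big(v^2f\big(\omega,\tfrac x\eps,\nabla u\big)+\frac{(1-v)^2}{\eps}+\eps|\nabla v|^2\Big)\dd x,
\end{equation}
in which one parameter sets both the size of the heterogeneities and the width of the diffuse interfaces. Here $A\subset\R^n$ is bounded and open, $u$ takes values in $\R^N$, and $v$ is scalar. The integrand $f$ is \emph{stationary}, possibly nonconvex, and of \emph{linear} growth:
\[
C^{-1}|\xi|\le f(\omega,x,\xi)\le C(|\xi|+1).
\]

With $|\nabla u|^2$ in place of $f$, \eqref{e:intro} is the approximation of the Mumford--Shah functional due to Ambrosio and Tortorelli \cite{AT}. The variant with $|\nabla u|$ comes from Shah's work on image segmentation. Its $\Gamma$-limit was found in \cite{ABS}, and vector-valued maps were treated in \cite{AF}. Linear growth has two effects: the limit contains a Cantor term, and its surface density depends on the size of the jump. Colasanto, Focardi, and Zeppieri \cite{CFZ} showed that this structure persists under homogenisation. Almost surely, \eqref{e:intro} $\Gamma$-converges to
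\[
\int_A\fh(\omega,\nabla u)\dd x+\int_A\fh^\infty\Big(\omega,\polar\Big)\dd|D^cu|+\int_{J_u\cap A}\gh(\omega,[u],\nu_u)\dd\Hn,
\]
where $\fh$ and $\gh$ are given by cell formulas. Their argument builds on the work of Cagnetti, Dal Maso, Scardia, and Zeppieri on sharp-interface energies \cite{CDSZ1,CDSZ2}; see \cite{DD1,DD2} for later results in that direction.

We give a new proof of the full result of \cite{CFZ}, cell formulas included. Apart from textbook facts on $BV$ and $GBV$, it uses only Morse's covering theorem and the subadditive ergodic theorem. We keep the division into a deterministic and a stochastic step, which goes back to Dal Maso and Modica \cite{DM}, and simplify each of them.

\subsection{Deterministic homogenisation}
In \cite{CFZ} an abstract $\Gamma$-limit is extracted and shown to be a measure. Its volume, jump, and Cantor densities are then identified through six separate inequalities. These rely on the global method and the relaxation results of \cite{BFM}, on Alberti's rank-one theorem \cite{Alberti}, and on a reduction to $SBV$.

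We work directly with $F_\eps$. Given $u\in BV$, we cover most of $A$ by finitely many disjoint boxes, on whose boundaries $u$ is close to an affine function or to a step (Lemma~\ref{l:cover}). Pasting solutions of the cell problems into these boxes gives the upper bound. Summing one inequality over the same boxes gives the lower bound (Proposition~\ref{p:cell}). That inequality comes from a cut-off which truncates, fixes the boundary values, and removes the phase field in a single operation (Lemma~\ref{l:cut}). Only the fixed function $u$ is ever blown up, and the Cantor part needs no separate treatment.

Several ingredients are borrowed. The use of Dirichlet problems on a fine cover, and their Lipschitz dependence on the trace, are ideas of Bouchitt\'e, Fonseca, and Mascarenhas \cite{BFM}. Flat boxes are the usual tool at Cantor points \cite{ADM,BFM}. The rigidity argument that replaces the rank-one theorem is Rindler's \cite{Rindler}. The cut-off is a form of De Giorgi's averaging method, whose use in the target space is also classical; see \cite{FM,AF}. We prove what we need of each.

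\subsection{Stochastic homogenisation}
The surface cell problem is posed on $n$-dimensional cubes but scales like an area. The established approach \cite{ACR,CDSZ1,BMZ,CFZ} builds an $(n-1)$-dimensional subadditive process for each rational normal. One must then reach irrational normals, prove that the limit is shift invariant, and use Birkhoff's theorem to move the cubes away from the origin.

We integrate the minimum value over \emph{all} interfaces with a given normal. For every normal this gives an $n$-dimensional subadditive process, stationary under the whole of $\Z^n$. A Lipschitz estimate then recovers each individual interface (Proposition~\ref{p:surface}). The closest idea known to us is the identification, through the coarea formula, of a periodic surface tension with a bulk cell formula \cite{CT,CK}. No coarea structure is needed here.

\section{Preliminaries and set up}

\subsection{Notation}
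\begin{enumerate}[label=(\alph*),leftmargin=*]
\item We fix integers $n\ge2$, $N\ge1$ and constants $C\ge1$, $\alpha\in(0,1)$. The letter $c$ denotes constants depending only on these. The constants $K_M$ may also depend on an integer $M$. Both may change from line to line. We write $|E|=\Ln(E)$, and $\corA$ is the family of bounded open subsets of $\R^n$.

\item A \emph{box} is an open rectangular parallelepiped of any orientation. For $\nu\in\Sf$ fix any orthogonal matrix $O_\nu$ with $O_\nu e_n=\nu$. For $k\in\N$ set
\[
Q^{\nu,k}_\rho(x):=x+\rho\,O_\nu\big((-\tfrac k2,\tfrac k2)^{n-1}\times(-\tfrac12,\tfrac12)\big),\qquad Q^\nu_\rho(x):=Q^{\nu,1}_\rho(x).
\]

\item We set $\ell_\xi(y):=\xi y$. The step $u_{x,\zeta,\nu}(y)$ equals $\zeta$ if $(y-x)\cdot\nu\ge0$, and $0$ otherwise.

\item For $BV$ we follow \cite{AFP}. On the boundary of a box $R$, functions are understood as inner traces and integrals are taken with respect to $\Hn$. The boundary cut-off
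\[
\theta_s:=\min\{1,(2-\dist(\cdot,\partial R)/s)^+\}
\]
satisfies
\begin{equation}\label{e:trace}
\limsup_{s\to0}\int_R|z||\nabla\theta_s|\dd x\le2\int_{\partial R}|z|\qquad\text{for }z\in BV(R,\R^N),
\end{equation}
because the mean of $|z|$ over a thin slab adjacent to a face tends to its mean over that face.

\item Fix $\psi\in C^\infty(\R,[0,1])$ with $\psi=1$ on $(-\infty,0]$, $\psi=0$ on $[1,\infty)$, and $|\psi'|\le2$. For integers $l\ge1$ and $y\in\R^N$ set
\[
\phi_l(y):=\psi(\log|y|-l),\qquad T_l(y):=\phi_l(y)\,y.
\]
These maps are smooth and compactly supported, $\mathrm{Lip}\,\phi_l\le2e^{-l}<1$, $\mathrm{Lip}\,T_l\le3$, and $T_l(y)=y$ for $|y|\le e^l$.

\item A map $u$ belongs to $GBV(A,\R^N)$ if $\phi(u)\in BV_{\rm loc}(A)$ whenever $\phi\in C^1(\R^N)$ has compactly supported gradient. We recall the notions that give a meaning to the limit energy on this space; see \cite[Section~4.5]{AFP} and \cite{AF}. Approximate limits are taken in $\R^N\cup\{\infty\}$. At $\Hn$-a.e.\ point, $u$ has either an approximate limit $\tilde u$, or distinct one-sided limits $u^\pm$ relative to a normal $\nu_u$. The latter points form $J_u$, and $[u]:=u^+-u^-$. On $\{|\tilde u|<e^l\}$, the objects $\nabla u$, $|D^cu|$, and $\polar$ are those of $T_l(u)$, and $|D^cu|$ is concentrated on $\{|\tilde u|<\infty\}$. For $\phi\in C^1_c(\R^N)$, with $\phi(\infty):=0$, the chain rule reads
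\begin{equation}\label{e:chain}
\begin{split}
D\phi(u)={}&\nabla\phi(u)\nabla u\,\Ln+\nabla\phi(\tilde u)\polar|D^cu|\\
&+\big(\phi(u^+)-\phi(u^-)\big)\nu_u\,\Hn\res J_u.
\end{split}
\end{equation}
We write $J_u^\infty$ for the part of $J_u$ where $u^+$ or $u^-$ is infinite, and set $|[u]|:=\infty$ there.
\end{enumerate}

\subsection{The ergodic theorem and the covering theorem}
Let $(\tau_z)_{z\in\Z^n}$ be a group of measure-preserving transformations of a probability space $(\Omega,\calT,P)$. It is \emph{ergodic} if all invariant events have probability $0$ or $1$. The following theorem is due to Akcoglu and Krengel \cite{AK}; for this form see \cite[Proposition~1]{DM} and \cite[Theorem~4.1]{LM}.

\begin{theorem}\label{t:AK}
Let $\mu(\omega,I)$ be defined for $\omega\in\Omega$ and for intervals $I=\prod_{i=1}^n[a_i,b_i)$. Assume that $\mu$ is measurable in $\omega$, subadditive under finite partitions into intervals, and that, for some constant $b$,
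\[
\mu(\omega,I+z)=\mu(\tau_z\omega,I)\quad(z\in\Z^n),\qquad 0\le\mu(\omega,I)\le b|I|.
\]
Then there is a measurable $\varphi$ such that, for each interval $Q$ which is a cube, $\mu(\omega,rQ)/|rQ|\to\varphi(\omega)$ almost surely as $r\to\infty$. In the ergodic case $\varphi$ is almost surely constant.
\end{theorem}

We also use Morse's extension of the theorems of Besicovitch from balls to convex sets of bounded eccentricity \cite{Morse}, \cite[Chapter~1]{FL}, in the following special case.

\begin{theorem}\label{t:Morse}
Let $\lambda$ be a finite Radon measure on $A\in\corA$, and let $k\in\N$. Consider the boxes compactly contained in $A$ whose side lengths have ratios at most $k$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $g\in L^1(\lambda)$, then for $\lambda$-a.e.\ $x$ we have $\lambda(R)^{-1}\int_R|g-g(x)|\dd\lambda\to0$ as such boxes $R$, centred at $x$, shrink to $x$.
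\item If a family of such boxes has arbitrarily small members centred at $\lambda$-a.e.\ point, then it has a countable subfamily whose closures are disjoint and cover $\lambda$-almost all of $A$.
\end{enumerate}
\end{theorem}

\subsection{Assumptions}
These are the assumptions of \cite{CFZ}.

\begin{definition}\label{d:f}
A Borel function $f\colon\R^n\times\R^{N\times n}\to[0,\infty)$ belongs to $\mathcal F(C,\alpha)$ if both $f$ and $f^\infty(x,\xi):=\limsup_{t\to\infty}f(x,t\xi)/t$ are continuous in $\xi$ and, for all $x$, $\xi$, and $t>0$,
\[
C^{-1}|\xi|\le f(x,\xi)\le C(|\xi|+1),\qquad
\Big|f^\infty(x,\xi)-\frac{f(x,t\xi)}t\Big|<\frac Ct\big(1+f(x,t\xi)^{1-\alpha}\big).
\]
A \emph{stationary random integrand} is a jointly measurable $f(\omega,x,\xi)$ such that $f_\omega:=f(\omega,\cdot,\cdot)\in\mathcal F(C,\alpha)$ and $f(\omega,x+z,\xi)=f(\tau_z\omega,x,\xi)$ for all $\omega$, $x$, $\xi$, and $z\in\Z^n$.
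\end{definition}

The function $f^\infty$ is positively $1$-homogeneous in $\xi$, and $C^{-1}|\xi|\le f^\infty\le C|\xi|$. Taking $t=1$ and using Young's inequality, we obtain
\begin{equation}\label{e:rec}
|f-f^\infty|\le\tfrac1M\min\{f,f^\infty\}+K_M\qquad\text{for every }M\in\N.
\end{equation}

\section{Statements of the main results}

For $A\in\corA$ and $(u,v)\in L^1_{\rm loc}(\R^n,\R^{N+1})$, define $F_\eps(\omega)(u,v,A)$ by \eqref{e:intro} if $(u,v)\in W^{1,1}(A,\R^N)\times W^{1,2}(A)$, and as $+\infty$ otherwise. Projecting $v$ onto $[0,1]$ does not increase the energy, so all phase fields below take values in $[0,1]$.

Given an integrand $h$, a box $R$, and $w\in BV(R,\R^N)$, set
\begin{align*}
S^h(u,v,R)&:=\int_R\big(v^2h(y,\nabla u)+(1-v)^2+|\nabla v|^2\big)\dd y,\\
\mb^h(w,R)&:=\inf\{S^h(u,1,R):u=w\text{ on }\partial R\},\\
\ms^h(w,R)&:=\inf\{S^h(u,v,R):(u,v)=(w,1)\text{ on }\partial R\},
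\end{align*}
where $u\in W^{1,1}(R,\R^N)$ and $v\in W^{1,2}(R,[0,1])$. Adding a constant to $w$ changes neither infimum.

The next two statements contain Theorems~3.3 and~3.4 of \cite{CFZ}. The volume formulas given there correspond to $R=Q^{\nu,k}_1(x)$ and to coordinate cubes.

\begin{theorem}[Homogenisation formulas]\label{t:formulas}
Let $f$ be a stationary random integrand. There are an event $\Omega'$ of probability one and jointly measurable functions $\fh$, $\gh$ such that, for all $\omega\in\Omega'$, all boxes $R$, and all $\xi\in\R^{N\times n}$, $x\in\R^n$, $\zeta\in\R^N$, $\nu\in\Sf$,
\begin{gather}
\fh(\omega,\xi)=\lim_{r\to\infty}\frac{\mb^{f_\omega}(\ell_\xi,rR)}{|rR|},\qquad
\fh^\infty(\omega,\xi)=\lim_{r\to\infty}\frac{\mb^{f^\infty_\omega}(\ell_\xi,rR)}{|rR|},\label{e:vol}\\
\gh(\omega,\zeta,\nu)=\lim_{r\to\infty}\frac{\ms^{f^\infty_\omega}(u_{rx,\zeta,\nu},Q^\nu_r(rx))}{r^{n-1}}.\label{e:surf}
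\end{gather}
Here $\fh^\infty$ is the recession function of $\fh$. In the ergodic case the three functions do not depend on $\omega$, and each is also the limit of the expectation of the corresponding quotient.
\end{theorem}

For $u\in GBV(A,\R^N)$ and a Borel set $E\subset A$, let
\begin{equation}\label{e:H}
\begin{split}
H(u,E):={}&\int_E\fh(\nabla u)\dd x+\int_E\fh^\infty\Big(\polar\Big)\dd|D^cu|\\
&+\int_{J_u\cap E}\gh([u],\nu_u)\dd\Hn,
\end{split}
\end{equation}
where the dependence on $\omega$ is understood. On $J_u^\infty$ we give the last integrand the value $1$. Any other positive value yields the same $H(u,A)$, by Lemma~\ref{l:GBV}.

\begin{theorem}[Almost sure $\Gamma$-convergence]\label{t:main}
Let $f$ and $\Omega'$ be as in Theorem~\ref{t:formulas}. For all $\omega\in\Omega'$ and $A\in\corA$, the functionals $F_\eps(\omega)(\cdot,\cdot,A)$ $\Gamma$-converge in $L^1_{\rm loc}(\R^n,\R^{N+1})$, as $\eps\to0$, to
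\begin{equation}\label{e:Fhom}
\Fh(\omega)(u,v,A):=\begin{cases}
H(u,A)&\text{if }u\in GBV(A,\R^N)\text{ and }v=1\text{ a.e.\ in }A,\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}
In the ergodic case $\Fh$ does not depend on $\omega$.
\end{theorem}

\section{Properties of the homogenised integrands}\label{s:properties}

We first show that discontinuous competitors may be used, at a cost proportional to their singular variation. In the next two statements $h$ is a Borel integrand, continuous in $\xi$, with $0\le h(x,\xi)\le C(|\xi|+\gamma)$ and $\gamma\in\{0,1\}$. For $h=f^\infty$ we always take $\gamma=0$.

\begin{lemma}\label{l:smooth}
Let $A\in\corA$, $u\in BV(A,\R^N)$, and let $v\colon A\to[0,1]$ be measurable. There are $u_j\in W^{1,1}(A,\R^N)$ such that $u_j\to u$ in $L^1(A)$ and
\[
\limsup_{j\to\infty}\int_Av^2h(x,\nabla u_j)\dd x\le\int_Av^2h(x,\nabla u)\dd x+C|D^su|(A).
\]
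If $A$ is a box, then $u_j=u$ on $\partial A$.
\end{lemma}

\begin{proof}
We use the standard smoothing \cite[Theorem~3.9]{AFP}. Fix a locally finite partition of unity $(\eta_i)_{i\ge1}\subset C^\infty_c(A)$ and set $u_j:=\sum_i\varrho_{ij}*(\eta_iu)$. Choose the radii of the mollifiers $\varrho_{ij}$ below $1/j$, and so small that the supports stay in a fixed locally finite family of compact subsets of $A$, and that convolution changes $\eta_iu$ and $u\otimes\nabla\eta_i$ by less than $2^{-i}/j$ in $L^1$. Then $u_j\to u$ in $L^1$ and $\nabla u_j\to\nabla u$ a.e. Since $\sum_i\nabla\eta_i=0$, we also have $\int_A|\nabla u_j|\le|Du|(A)+1/j$. The inequality follows from Fatou's lemma applied to $C(|\nabla u_j|+1)-v^2h(x,\nabla u_j)\ge0$.

The $i$-th term of $u_j-u=\sum_i(\varrho_{ij}*(\eta_iu)-\eta_iu)$ has compact support and $BV$ norm at most $2\int\eta_i\dd|Du|+2^{1-i}$. Hence the series converges in $BV$, and on a box its sum has zero trace.
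\end{proof}

\begin{corollary}\label{c:m}
Let $m$ be $\mb^h$ or $\ms^h$, let $R$ be a box, and let $w,w'\in BV(R,\R^N)$. Then
\begin{equation}\label{e:lip}
|m(w,R)-m(w',R)|\le2C\int_{\partial R}|w-w'|.
\end{equation}
For every finite, possibly empty, family of disjoint boxes $R_i\subset R$,
\begin{equation}\label{e:sub}
m(w,R)\le\sum_im(w,R_i)+C(\gamma\Ln+|Dw|)\Big(R\setminus\bigcup_iR_i\Big).
\end{equation}
\end{corollary}

\begin{proof}
For \eqref{e:sub}, take competitors in the $R_i$ and extend them by $(w,1)$. The traces match, so the derivative of the first component equals $Dw$ on $R\setminus\bigcup_iR_i$. Now apply Lemma~\ref{l:smooth}.

For \eqref{e:lip}, let $(u,v)$ be a competitor for $m(w',R)$, with $v=1$ if $m=\mb^h$. Lemma~\ref{l:smooth}, applied to $u+\theta_s(w-u)$, gives
\[
m(w,R)\le S^h(u,v,R)+C(\Ln+|Du|+|Dw|)(\{\theta_s>0\})+C\int_R|w-u||\nabla\theta_s|\dd y.
\]
Let $s\to0$, use \eqref{e:trace}, and exchange $w$ and $w'$.
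\end{proof}

From now until the end of Section~\ref{s:det} we fix $f\in\mathcal F(C,\alpha)$ and assume that there are functions $\fh$, $\gh$ such that, for all $x,\xi,\zeta,\nu,k$,
\begin{equation}\label{e:hyp}
\begin{split}
\fh(\xi)&=\lim_{r\to\infty}k^{1-n}r^{-n}\,\mb^f(\ell_\xi,Q^{\nu,k}_r(rx)),\\
\gh(\zeta,\nu)&=\lim_{r\to\infty}r^{1-n}\,\ms^{f^\infty}(u_{rx,\zeta,\nu},Q^\nu_r(rx)).
\end{split}
\end{equation}

\begin{proposition}\label{p:f}
The function $\fh$ is $c$-Lipschitz, $C^{-1}|\xi|\le\fh(\xi)\le C(|\xi|+1)$, and $\fh^\infty(\xi)=\lim_{t\to\infty}\fh(t\xi)/t$. If a box $R$ satisfies $\mb^f(\ell_\xi,rR)/|rR|\to\fh(\xi)$ for all $\xi$, then $\mb^{f^\infty}(\ell_\xi,rR)/|rR|\to\fh^\infty(\xi)$ for all $\xi$.
\end{proposition}

\begin{proof}
The Lipschitz and upper bounds follow from \eqref{e:lip} and \eqref{e:sub}. The lower bound holds because the gradient of every competitor has mean $\xi$. By \eqref{e:rec} and the homogeneity of $f^\infty$,
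\[
\bigg|\frac{\mb^f(\ell_{t\xi},rR)}{t|rR|}-\frac{\mb^{f^\infty}(\ell_\xi,rR)}{|rR|}\bigg|\le\frac{C|\xi|}M+\frac{K_M}t.
\]
Thus the first quotient converges to the second as $t\to\infty$, uniformly in $r$. It tends to $\fh(t\xi)/t$ as $r\to\infty$. Therefore both iterated limits exist and agree.
\end{proof}

Coercivity will come from an inequality of Modica--Mortola type. Let $p(v):=v^2(3-2v)$, and let $\phi\colon\R^N\to[-1,1]$ be $1$-Lipschitz. For $u\in W^{1,1}$, $v\in W^{1,2}$, and $\eps>0$,
\begin{equation}\label{e:MM}
\big|\nabla\big(p(v)\phi(u)\big)\big|\le3v^2|\nabla u|+6(1-v)|\nabla v|\le3\Big(v^2|\nabla u|+\frac{(1-v)^2}\eps+\eps|\nabla v|^2\Big).
\end{equation}

\begin{proposition}\label{p:g}
The function $\gh$ is lower semicontinuous, hence Borel. Moreover, $\gh(\zeta,\nu)=\gh(-\zeta,-\nu)$ and
\[
(3C)^{-1}\min\{|\zeta|,1\}\le\gh(\zeta,\nu)\le\min\{C|\zeta|,6\}.
\]
\end{proposition}

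\begin{proof}
Let $(u,v)$ be a competitor in $Q^\nu_r(0)$ and let $\phi=\min\{|\cdot|,1\}$. Then $p(v)\phi(u)$ has traces $0$ and $\min\{|\zeta|,1\}$ on the two faces orthogonal to $\nu$. Integrating \eqref{e:MM} with $\eps=1$ gives the lower bound.

The bound $C|\zeta|$ follows from \eqref{e:sub}. For the bound $6$, let $r>3$ and take
\begin{gather*}
u(y)=\zeta\min\{1,(y\cdot\nu+\tfrac12)^+\},\qquad v=\min\{1,\dist(\cdot,\Sigma)\},\\
\Sigma=Q^\nu_{r-2}(0)\cap\{|y\cdot\nu|<\tfrac12\}.
\end{gather*}
Then $S^{f^\infty}(u,v,Q^\nu_r(0))\le6r^{n-1}+c|\zeta|r^{n-2}$. By \eqref{e:lip}, correcting the trace of $u$ costs at most $c|\zeta|r^{n-2}$.

Finally, let $Q=Q^\nu_1(0)$, let $(\zeta',\nu')$ be a second pair, and set $\Pi=Q\cap\{y\cdot\nu'=0\}$. Up to arbitrarily small area, $\Pi$ is covered by finitely many disjoint cubes $Q^{\nu'}_\rho(x_i)\subset Q$ with $x_i\in\Pi$. Dilating by $r\to\infty$ and using \eqref{e:lip}--\eqref{e:hyp}, we get, for every $b\in\R^N$,
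\[
\gh(\zeta,\nu)\le\gh(\zeta',\nu')\Hn(\Pi)+2C\int_{\partial Q}|u_{0,\zeta,\nu}-u_{0,\zeta',\nu'}-b|.
\]
Taking $b=0$ and $(\zeta',\nu')\to(\zeta,\nu)$ proves lower semicontinuity. Taking $(\zeta',\nu',b)=(-\zeta,-\nu,\zeta)$ proves the symmetry.
\end{proof}

\section{Deterministic homogenisation}\label{s:det}

In this section $F_\eps$, $H$, and $\Fh$ are given by \eqref{e:intro}, \eqref{e:H}, and \eqref{e:Fhom}, without the variable $\omega$. We prove the following result, which is \cite[Theorem~5.1]{CFZ}.

\begin{theorem}[Deterministic homogenisation]\label{t:det}
If $f\in\mathcal F(C,\alpha)$ satisfies \eqref{e:hyp}, then $F_\eps(\cdot,\cdot,A)$ $\Gamma$-converges to $\Fh(\cdot,\cdot,A)$ in $L^1_{\rm loc}(\R^n,\R^{N+1})$ for every $A\in\corA$.
\end{theorem}

The proof uses two kinds of \emph{cells} $(R,w)$. Each has a value, and an error relative to a given $u\in BV(R,\R^N)$.
\begin{itemize}[leftmargin=*]
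\item In an \emph{affine cell}, $R=Q^{\nu,k}_\rho(x)$ and $w=\ell_\xi+b$. We set
\[
\val(R,w):=\fh(\xi)|R|,\qquad\err_u(R,w):=\int_{\partial R}|u-w|+(1+|\xi|)\int_R|u-w|\dd y.
\]
\item In a \emph{step cell}, $R=Q^\nu_\rho(x)$ and $w=u_{x,\zeta,\nu}+b$. We set
\[
\val(R,w):=\gh(\zeta,\nu)\rho^{n-1},\qquad\err_u(R,w):=\int_{\partial R}|u-w|+|R|.
\]
\end{itemize}
Let $F^\infty_\eps$ denote $F_\eps$ with $f^\infty$ in place of $f$. A change of variables in \eqref{e:hyp}, with $r=\rho/\eps$ and with $x/\rho$ in place of $x$, gives
\begin{equation}\label{e:val}
\val(R,w)=\begin{cases}
\lim_{\eps\to0}\inf F_\eps(\cdot,1,R)&\text{for an affine cell},\\
\lim_{\eps\to0}\inf F^\infty_\eps(\cdot,\cdot,R)&\text{for a step cell},
\end{cases}
\end{equation}
where both infima are taken with boundary values $(w,1)$.

\subsection{The lower bound on a cell}

\begin{lemma}[Cut-off]\label{l:cut}
Let $A\in\corA$, $h=f(\cdot/\eps,\cdot)$, $u,w\in W^{1,1}(A,\R^N)$, and $\theta\in W^{1,1}(A,[0,1])$. Let $v\colon A\to[0,1]$ be measurable, $M\in\N$, and $L>0$. There is $\hat u\in W^{1,1}(A,\R^N)$, equal to $w$ on $\{\theta=1\}$, such that
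\begin{equation}\label{e:cut}
\begin{split}
\int_Av^2h(x,\nabla\hat u)\dd x\le{}&\Big(1+\frac{3C^2}M\Big)\int_{\{\theta<1\}}v^2h(x,\nabla u)\dd x+3C\int_G(1+|\nabla w|)\dd x\\
&+2C\int_A\min\{|u-w|,e^ML\}|\nabla\theta|\dd x,
\end{split}
\end{equation}
where $G:=\{\theta>0\}\cup\{|u-w|>L\}$.
\end{lemma}

\begin{proof}
For $i=0,\dots,M-1$ set
\[
\sigma:=\max\Big\{M\theta,\log^+\frac{|u-w|}L\Big\},\qquad u_i:=w+\psi(\sigma-i)(u-w).
\]
Then $G=\{\sigma>0\}$, and $u_i\in W^{1,1}$ because $u_i-w$ is a Lipschitz function of $(\theta,u-w)$. We have $u_i=u$ on $\{\sigma\le i\}\subset\{\theta<1\}$. We have $u_i=w$ on $\{\sigma\ge i+1\}$, a subset of $G$ which contains $\{\theta=1\}$.

The remaining layer $S_i:=\{i<\sigma<i+1\}$ lies in $G\cap\{\theta<1\}$. On it, $|u-w|\le e^ML$ and $|u-w||\nabla\sigma|\le M|u-w||\nabla\theta|+|\nabla u-\nabla w|$. Hence $|\nabla u_i|\le3|\nabla u|+3|\nabla w|+2M|u-w||\nabla\theta|$ there, and
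\[
v^2h(x,\nabla u_i)\le3C(1+|\nabla w|)+\Big[3C^2v^2h(x,\nabla u)+2CM\min\{|u-w|,e^ML\}|\nabla\theta|\Big].
\]
The layers are disjoint. So for some $i$ the integral of the bracket over $S_i$ is at most $1/M$ times its integral over $\{\theta<1\}$. Take $\hat u=u_i$.
\end{proof}

If $w=0$, $\theta=0$, and $L=e^M$, then $u_i=T_{M+i}(u)$. Thus for all $u,v,\eps,M$ there is $l\in\{M,\dots,2M-1\}$ with
\begin{equation}\label{e:trunc}
F_\eps(T_l(u),v,A)\le\Big(1+\frac cM\Big)F_\eps(u,v,A)+c\,|A\cap\{|u|>e^M\}|.
\end{equation}

\begin{proposition}\label{p:cell}
Let $(R,w)$ be a cell and $u\in BV(R,\R^N)$. Suppose that $(u_\eps,v_\eps)\to(u,1)$ in $L^1(R)$ along a sequence $\eps\to0$. Then, for every $M\ge3$,
\[
\val(R,w)\le\Big(1+\frac cM\Big)\liminf_{\eps\to0}F_\eps(u_\eps,v_\eps,R)+K_M\err_u(R,w).
\]
\end{proposition}

\begin{proof}
We may assume that $E_\eps:=F_\eps(u_\eps,v_\eps,R)$ is bounded and convergent.

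\emph{Affine cells.} Apply Lemma~\ref{l:cut} to $u_\eps$ and $w$, with weight $v\equiv1$ and
\[
\theta:=\max\big\{\theta_s,\min\{1,(M(1-v_\eps)-1)^+\}\big\},\qquad L:=e^{-M}M^{-3}.
\]
On $\{\theta<1\}$ we have $v_\eps>1-2/M$, so the first integral on the right of \eqref{e:cut} is at most $(1-2/M)^{-2}E_\eps$. Moreover,
\[
|\nabla\theta|\le|\nabla\theta_s|+M^2(1-v_\eps)|\nabla v_\eps|,\qquad2\int_R(1-v_\eps)|\nabla v_\eps|\dd x\le E_\eps.
\]
Since $e^MLM^2=1/M$, we obtain $\hat u_\eps$, equal to $w$ near $\partial R$, with
\[
F_\eps(\hat u_\eps,1,R)\le\Big(1+\frac cM\Big)E_\eps+3C(1+|\xi|)|G|+2C\int_R|u_\eps-w||\nabla\theta_s|\dd x.
\]
By Chebyshev's inequality,
\[
|G|\le|\{\theta_s>0\}|+M\int_R(1-v_\eps)\dd x+\frac1L\int_R|u_\eps-w|\dd x.
\]
Let $\eps\to0$ and then $s\to0$, using \eqref{e:val} and \eqref{e:trace}.

\emph{Step cells.} By Lemma~\ref{l:smooth} there is $\bar w\in W^{1,1}(R,\R^N)$ with the same trace as $w$. Apply Lemma~\ref{l:cut} to $u_\eps$ and $\bar w$, with weight $v_\eps$, $\theta=\theta_s$, and $L=1/\eps$. Set $\hat v_\eps:=\max\{v_\eps,\theta_{s/2}\}$. The pair $(\hat u_\eps,\hat v_\eps)$ has boundary values $(w,1)$. Where $\hat v_\eps\ne v_\eps$ we have $\theta_s=1$, and hence $\hat u_\eps=\bar w$. Therefore
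\begin{align*}
F_\eps(\hat u_\eps,\hat v_\eps,R)\le{}&\Big(1+\frac cM\Big)E_\eps+4C\int_G(1+|\nabla\bar w|)\dd x\\
&+2C\int_R|u_\eps-\bar w||\nabla\theta_s|\dd x+\eps\int_R|\nabla\theta_{s/2}|^2\dd x,
\end{align*}
with $|G|\le|\{\theta_s>0\}|+\eps\|u_\eps-\bar w\|_{L^1(R)}$. By \eqref{e:rec}, $F^\infty_\eps\le(1+1/M)F_\eps+K_M|R|$ on $R$. Again let $\eps\to0$ and then $s\to0$.
\end{proof}

\subsection{Covering by cells}

\begin{lemma}\label{l:cover}
Let $A\in\corA$, $u\in BV(A,\R^N)$, $\lambda:=\Ln+|Du|$, and $\eta>0$. There are finitely many cells $(R_i,w_i)$, with disjoint boxes $R_i\subset\subset A$ of diameter at most $\eta$, such that
\[
\lambda\Big(A\setminus\bigcup_iR_i\Big)+\sum_i\err_u(R_i,w_i)+\Big|H(u,A)-\sum_i\val(R_i,w_i)\Big|\le\eta.
\]
\end{lemma}

\begin{proof}
Fix $k\in\N$. We claim that for $\lambda$-a.e.\ $x$ there are cells $(R_j,w_j)$, with $R_j$ of the form $Q^{\nu,k}_\rho(x)$ or $Q^\nu_\rho(x)$ and shrinking to $x$, such that $\lambda(\partial R_j)=0$ and
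\begin{equation}\label{e:claim}
\err_u(R_j,w_j)+|H(u,R_j)-\val(R_j,w_j)|\le\frac ck\lambda(R_j)\qquad\text{for large }j.
\end{equation}
Granted this, Theorem~\ref{t:Morse}(ii) gives finitely many such cells, small and disjoint, which cover $A$ up to arbitrarily small $\lambda$-measure. Since $H(u,\cdot)\le C\lambda$, the lemma follows by summing \eqref{e:claim} with $k$ large.

\emph{Step 1: points of $J_u$.} For $\lambda$-a.e.\ $x\in J_u$, put $\nu=\nu_u(x)$, $\zeta=[u](x)$, $w=u^-(x)+u_{x,\zeta,\nu}$, and $Q_\rho=Q^\nu_\rho(x)$. The definition and rectifiability of $J_u$, together with Theorem~\ref{t:Morse}(i), give
\[
\frac1{\rho^n}\int_{Q_\rho}|u-w|\dd y\to0,\qquad\frac{\lambda(Q_\rho)}{\rho^{n-1}}\to|\zeta|>0,\qquad\frac{H(u,Q_\rho)}{\rho^{n-1}}\to\gh(\zeta,\nu).
\]
By Fubini's theorem there are $\rho_j\to0$ with $\lambda(\partial Q_{\rho_j})=0$ and $\int_{\partial Q_{\rho_j}}|u-w|=o(\rho_j^{n-1})$. The step cells $(Q_{\rho_j},w)$ satisfy \eqref{e:claim}.

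\emph{Step 2: blow-up outside $J_u$.} Set $\bar f(t,\xi):=t\fh(\xi/t)$ for $t>0$, and $\bar f(0,\xi):=\fh^\infty(\xi)$. By Proposition~\ref{p:f}, $\bar f$ is continuous, positively $1$-homogeneous, and $c$-Lipschitz in $\xi$. Let $\beta$ and $\Xi$ be the densities of $\Ln$ and $Du$ with respect to $\lambda$. Outside $J_u$, the density of $H(u,\cdot)$ is $\bar f(\beta,\Xi)$.

Fix $x\notin J_u$ at which Theorem~\ref{t:Morse}(i) holds for these three densities, and at which $\lambda(B_\rho(x))=o(\rho^{n-1})$. This includes $\lambda$-a.e.\ $x\notin J_u$. Indeed, the last condition fails only on a set which is $\sigma$-finite for $\Hn$, and $\lambda\res(A\setminus J_u)$ vanishes on such sets \cite[Theorem~2.56 and Proposition~3.92]{AFP}.

If $\Xi(x)$ has rank at most one, write $\Xi(x)=a\otimes\nu$ with $\nu\in\Sf$. Otherwise choose any $\nu$. Let $U:=Q^{\nu,k}_1(0)$. There are $\rho_j\to0$ with
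\begin{equation}\label{e:doubling}
\lambda_j:=\lambda(x+\rho_jU)\le2^{n+1}\lambda(x+\tfrac12\rho_jU),
\end{equation}
since iterating the opposite inequality would contradict $\lambda\ge\Ln$. For $y\in U$ and $E\subset U$ define
\[
t_j:=\frac{\lambda_j}{\rho_j^{n-1}},\qquad z_j(y):=\frac{u(x+\rho_jy)-b_j}{t_j},\qquad\mu_j(E):=\frac{\lambda(x+\rho_jE)}{\lambda_j},
\]
where $b_j$ is chosen so that $z_j$ has mean zero. Then $t_j\to0$, $|Dz_j|(U)\le\mu_j(U)=1$, and $|Dz_j-\Xi(x)\mu_j|(U)\to0$. Along a subsequence, $z_j\to z$ in $L^1(U)$ and $\mu_j\to\mu$ weakly$^*$, with
\[
Dz=\Xi(x)\mu,\qquad|Dz|(U)\le1.
\]
Passing to a further subsequence, Fubini's theorem gives $s\in(\frac12,1)$ such that $\int_{\partial(sU)}|z_j-z|\to0$ and all the boxes $R_j:=x+s\rho_jU$ have $\lambda$-negligible boundary.

We now find an affine map $\ell$ with
\begin{equation}\label{e:ell}
\int_{\partial(sU)}|z-\ell|\le\frac{2n}k.
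\end{equation}
Since $Dz$ is curl-free, each row $q$ of $\Xi(x)$ satisfies $q\,\partial_e\mu=(q\cdot e)\nabla\mu$ in distributions, for all $e\in\R^n$. Thus $\partial_e\mu=0$ whenever $e$ is orthogonal to a nonzero row. If the rank is at least two, these vectors $e$ span $\R^n$. Then $z$ is affine, and we take $\ell=z$.

Otherwise $z$ is a function of $y\cdot\nu$ alone, whose one-dimensional variation is at most $k^{1-n}$. Let $\ell$ be the affine function of $y\cdot\nu$ with the same traces as $z$ on the two faces of $sU$ orthogonal to $\nu$. On the other faces $|z-\ell|\le k^{1-n}$, and their total area is at most $2nk^{n-2}$. This proves \eqref{e:ell}.

\emph{Step 3: scaling back.} Put $w_j(y):=b_j+t_j\ell((y-x)/\rho_j)$. Then
\begin{gather*}
\int_{\partial R_j}|u-w_j|=\lambda_j\int_{\partial(sU)}|z_j-\ell|\le\Big(\frac{2n}k+o(1)\Big)\lambda_j,\\
(1+|\nabla w_j|)\int_{R_j}|u-w_j|\dd y=(\rho_j+t_j|\nabla\ell|)\,\lambda_j\int_{sU}|z_j-\ell|\dd y=o(\lambda_j).
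\end{gather*}
By the choice of $x$, both $H(u,R_j)/\lambda(R_j)$ and $\bar f(|R_j|,Du(R_j))/\lambda(R_j)$ tend to $\bar f(\beta(x),\Xi(x))$. On the other hand, $\val(R_j,w_j)=\bar f(|R_j|,Dw_j(R_j))$, and the Gauss--Green formula gives $|Du(R_j)-Dw_j(R_j)|\le\int_{\partial R_j}|u-w_j|$. Hence
\[
|H(u,R_j)-\val(R_j,w_j)|\le c\int_{\partial R_j}|u-w_j|+o(\lambda_j).
\]
As $\lambda_j\le2^{n+1}\lambda(R_j)$ by \eqref{e:doubling}, the affine cells $(R_j,w_j)$ satisfy \eqref{e:claim}.
\end{proof}

\subsection{Proof of the $\Gamma$-convergence}
The passage from $BV$ to $GBV$ uses the following known facts (compare \cite{AF,Donati}), whose proof we include.

\begin{lemma}\label{l:GBV}
Let $A\in\corA$ and $u\in GBV(A,\R^N)$. Then
\[
H(u,A\setminus J^\infty_u)\le\liminf_{l\to\infty}H(T_l(u),A).
\]
If $H(u,A)<\infty$, then $\Hn(J^\infty_u)=0$, $T_l(u)\in BV(A,\R^N)$, and $H(T_l(u),A)\to H(u,A)$.
\end{lemma}

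\begin{proof}
Let $E_l:=\{|\tilde u|<e^l\}\cup\{x\in J_u:|u^+|,|u^-|<e^l\}$. Then $H(T_l(u),E_l)=H(u,E_l)$, which increases to $H(u,A\setminus J^\infty_u)$. This proves the inequality.

Suppose that $H(u,A)<\infty$. By Propositions~\ref{p:f} and~\ref{p:g},
\[
\int_A|\nabla u|\dd x+|D^cu|(A)+\int_{J_u}\min\{|[u]|,1\}\dd\Hn<\infty.
\]
So $T_l(u)\in BV(A,\R^N)$ by \eqref{e:chain}. By \eqref{e:chain} and dominated convergence, $D\phi_l(u)$ converges in total variation to $\nu_u\Hn\res J^\infty_u$, with $\nu_u$ pointing to the finite side. Since $\phi_l(u)\to1$ in $L^1(A)$, this measure is zero. Finally, $\mathrm{Lip}\,T_l\le3$ gives
\[
H(T_l(u),A\setminus E_l)\le c|A\setminus E_l|+cH(u,A\setminus E_l)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:det}]
\emph{Step 1: the lower bound.} Let $(u_\eps,v_\eps)\to(u,v)$ in $L^1(A)$ along a sequence $\eps\to0$, with $F_\eps(u_\eps,v_\eps,A)\to\Lambda<\infty$. Then $v=1$ a.e.\ in $A$.

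Suppose first that $u\in BV(A,\R^N)$. Summing Proposition~\ref{p:cell} over the cells of Lemma~\ref{l:cover} gives
\[
H(u,A)-\eta\le(1+c/M)\Lambda+K_M\eta.
\]
Letting $\eta\to0$ and then $M\to\infty$, we obtain $H(u,A)\le\Lambda$.

For general $u$, \eqref{e:MM} and the lower semicontinuity of the variation give $|D\phi(u)|(A)\le3C\Lambda$ for every $1$-Lipschitz $\phi\colon\R^N\to[-1,1]$. Hence $u\in GBV(A,\R^N)$ and $T_l(u)\in BV(A,\R^N)$. Taking $\phi=\phi_l$ and using Fatou's lemma, we also get $\Hn(J^\infty_u)\le3C\Lambda$.

For each $M$, \eqref{e:trunc} holds for $(u_\eps,v_\eps)$ with one index $l_M\ge M$ along a subsequence. By the $BV$ case,
\[
H(T_{l_M}(u),A)\le(1+c/M)\Lambda+ce^{-M}\|u\|_{L^1(A)}.
\]
Lemma~\ref{l:GBV} yields $H(u,A\setminus J^\infty_u)\le\Lambda$. In particular $H(u,A)<\infty$, so $J^\infty_u$ is negligible and $H(u,A)\le\Lambda$.

\emph{Step 2: the upper bound.} We must show that the $\Gamma$-upper limit at $(u,1)$ is at most $H(u,A)$ when this is finite. The $\Gamma$-upper limit is lower semicontinuous and $T_l(u)\to u$ in $L^1_{\rm loc}$. By Lemma~\ref{l:GBV} we may therefore assume that $u\in BV(A,\R^N)\cap L^\infty(A,\R^N)$. All the pairs below are extended by $(u,1)$ outside $A$.

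Fix $M$ and $\eta$, and take the cells of Lemma~\ref{l:cover}. In $R_i$ choose $(u^i_\eps,v^i_\eps)$ attaining the infimum in \eqref{e:val} up to $\eps$, with $v^i_\eps=1$ if the cell is affine. Using \eqref{e:rec} in the step cells, we have
\[
\limsup_{\eps\to0}F_\eps(u^i_\eps,v^i_\eps,R_i)\le(1+1/M)\val(R_i,w_i)+K_M\err_u(R_i,w_i).
\]
Let $(\bar u_\eps,v_\eps)$ equal $(u^i_\eps,v^i_\eps)$ in $R_i$, and $(u,1)$ in $Z:=A\setminus\bigcup_iR_i$. Then $v_\eps\in W^{1,2}(A)$, $\bar u_\eps\in BV(A,\R^N)$, and
\[
|Z|+|D\bar u_\eps|(Z)\le\lambda(Z)+\sum_i\int_{\partial R_i}|u-w_i|\le\eta.
\]
Lemma~\ref{l:smooth} provides $u_\eps\in W^{1,1}(A,\R^N)$ with $\|u_\eps-\bar u_\eps\|_{L^1(A)}\le\eps$ and
\begin{equation}\label{e:up1}
\limsup_{\eps\to0}F_\eps(u_\eps,v_\eps,A)\le(1+1/M)H(u,A)+K_M\eta.
\end{equation}

We next estimate the distance from $u$. In an affine cell, Poincar\'e's inequality and coercivity give
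\[
\int_{R_i}|u^i_\eps-w_i|\dd x\le\eta\int_{R_i}|\nabla u^i_\eps-\nabla w_i|\dd x\le C\eta\big(F_\eps(u^i_\eps,1,R_i)+\val(R_i,w_i)\big).
\]
The error $\err_u(R_i,w_i)$ bounds $\int_{R_i}|u-w_i|$ in an affine cell, and $|R_i|$ in a step cell. Therefore
\begin{equation}\label{e:up2}
\limsup_{\eps\to0}\int_A\min\{|u_\eps-u|,1\}\dd x\le\eta+2C\eta\,(H(u,A)+\eta).
\end{equation}
Let $\eta\to0$ and then $M\to\infty$ in \eqref{e:up1} and \eqref{e:up2}. A diagonal argument gives $(u_\eps,v_\eps)$ with $u_\eps\to u$ in measure and $\limsup_\eps F_\eps(u_\eps,v_\eps,A)\le H(u,A)$. The energy bound forces $v_\eps\to1$ in $L^2(A)$.

Finally, apply \eqref{e:trunc} in $A$ with any $M$ such that $e^M>\|u\|_{L^\infty(A)}$. The truncated functions are uniformly bounded and converge to $u$ in measure, hence in $L^1(A)$. Since $|A\cap\{|u_\eps|>e^M\}|\to0$, the $\Gamma$-upper limit is at most $(1+c/M)H(u,A)$. Let $M\to\infty$.
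\end{proof}

\section{Stochastic homogenisation}\label{s:stoch}

Let $f$ be a stationary random integrand. It remains to show that \eqref{e:hyp} holds almost surely. Both limits will come from the following routine extension of Theorem~\ref{t:AK}.

\begin{lemma}\label{l:erg}
Let $X$ be a separable metric space. Let $\mu_q(\omega,R)\ge0$ be defined for $q\in X$, $\omega\in\Omega$, and all boxes $R$. Assume that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\mu_q(\cdot,R)$ is measurable, and $\mu_q(\omega,R+z)=\mu_q(\tau_z\omega,R)$ for $z\in\Z^n$;
\item there are constants $b_q$ such that $\mu_q(\omega,R)\le\sum_i\mu_q(\omega,R_i)+b_q|R\setminus\bigcup_iR_i|$ for every finite, possibly empty, family of disjoint boxes $R_i\subset R$;
\item for fixed $\omega$ and $R$, the functions $q\mapsto\mu_q(\omega,rR)/|rR|$, $r>0$, are equicontinuous at every point of $X$.
\end{enumerate}
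Then there are a jointly measurable $\varphi$ and an event of probability one on which $\mu_q(\omega,rR)/|rR|\to\varphi(\omega,q)$ for all $q$ and all boxes $R$. In the ergodic case $\varphi$ does not depend on $\omega$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:AK} there is an event $\Omega'$ of probability one on which the convergence holds for all $q$ in a countable dense set and all coordinate cubes with rational vertices. In the ergodic case we choose it so that these limits are constant on $\Omega'$.

Fix such a $q$, a point $\omega\in\Omega'$, and a box $R$. Fill $R$, up to small volume, with finitely many disjoint rational cubes. Then (ii) gives $\limsup_rr^{-n}\mu_q(\omega,rR)\le\varphi|R|$. Next take a rational cube $Q\supset R$ and fill $Q\setminus R$ in the same way. This gives
\[
\varphi|Q|\le\liminf_{r\to\infty}r^{-n}\mu_q(\omega,rR)+\varphi|Q\setminus R|,
\]
so the convergence holds for $R$.

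By (iii) it extends to all $q$, with a limit that is continuous in $q$ and measurable in $\omega$, hence jointly measurable. For $\omega\notin\Omega'$ put $\varphi(\omega,\cdot):=\varphi(\omega_0,\cdot)$, with a fixed $\omega_0\in\Omega'$.
\end{proof}

Note that $\mb^{f_\omega}(w,R)$, $\mb^{f^\infty_\omega}(w,R)$, and $\ms^{f^\infty_\omega}(w,R)$ are measurable in $\omega$. Indeed, the competitors form a separable subset of $W^{1,1}\times W^{1,2}$ that does not depend on $\omega$, and the energies are continuous on it. Each infimum may thus be taken over a fixed countable set.

\begin{proposition}[Volume and Cantor integrands]\label{p:volume}
There is a jointly measurable $\fh$, independent of $\omega$ in the ergodic case, such that almost surely \eqref{e:vol} holds for all $\xi$ and all boxes $R$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:erg} to $\mu_\xi(\omega,R):=\mb^{f_\omega}(\ell_\xi,R)$. Condition (i) holds because $\ell_\xi(\cdot+z)-\ell_\xi$ is constant. Conditions (ii) and (iii) follow from \eqref{e:sub} and \eqref{e:lip}. This gives the first formula. The second follows from Proposition~\ref{p:f}, whose proof uses only the first line of \eqref{e:hyp}.
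\end{proof}

\begin{proposition}[Surface integrand]\label{p:surface}
There is a jointly measurable $\gh$, independent of $\omega$ in the ergodic case, such that almost surely \eqref{e:surf} holds for all $x$, $\zeta$, and $\nu$.
\end{proposition}

\begin{proof}
\emph{Step 1: integration over parallel interfaces.} The datum $u_{t\nu,\zeta,\nu}$ jumps on the hyperplane $\{y\cdot\nu=t\}$. For any box $R$ define
\[
\mu_{\zeta,\nu}(\omega,R):=\int_\R\ms^{f^\infty_\omega}(u_{t\nu,\zeta,\nu},R)\dd t.
\]
By Corollary~\ref{c:m}, with $\gamma=0$, the integrand is bounded and continuous on the open interval $\{y\cdot\nu:y\in R\}$, and vanishes outside it. So the integral is a limit of Riemann sums, and is measurable in $\omega$. We check the other assumptions of Lemma~\ref{l:erg}, with $X=\R^N\times\Sf$.

For $z\in\Z^n$, stationarity gives
\[
\ms^{f^\infty_\omega}(u_{t\nu,\zeta,\nu},R+z)=\ms^{f^\infty_{\tau_z\omega}}(u_{(t-z\cdot\nu)\nu,\zeta,\nu},R).
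\]
The shift in $t$ disappears on integration, which proves (i). Fubini's theorem gives $\int_\R|Du_{t\nu,\zeta,\nu}|(E)\dd t=|\zeta||E|$ for Borel sets $E$. Integrating \eqref{e:sub} therefore proves (ii), with constant $C|\zeta|$. Finally, if $R\subset B_d(0)$, integrating \eqref{e:lip} over $|t|<d$ gives
\[
|\mu_{\zeta,\nu}(\omega,R)-\mu_{\zeta',\nu'}(\omega,R)|\le4Cd\,\Hn(\partial R)\big(|\zeta-\zeta'|+|\zeta||\nu-\nu'|\big).
\]
Since $d\,\Hn(\partial R)$ scales like a volume, (iii) follows.

The lemma provides a function $\gh$ such that, almost surely,
\begin{equation}\label{e:avg}
r^{-n}\mu_{\zeta,\nu}(\omega,rR)\to\gh(\omega,\zeta,\nu)|R|\qquad\text{for all }\zeta,\ \nu,\text{ and }R.
\end{equation}

\emph{Step 2: recovery of a single interface.} Fix $\omega$ satisfying \eqref{e:avg}, and fix $x,\zeta,\nu$. Write $g:=\gh(\omega,\zeta,\nu)$, $Q:=Q^\nu_1(x)$, $t_0:=x\cdot\nu$, and $I:=(t_0-\frac12,t_0+\frac12)$. Set
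\[
h_r(t):=r^{1-n}\,\ms^{f^\infty_\omega}(u_{rt\nu,\zeta,\nu},rQ),\qquad t\in I.
\]
The quotient in \eqref{e:surf} is $h_r(t_0)$. By \eqref{e:avg}, $\int_Ih_r\dd t\to g$.

For an open interval $J\subset I$, consider the box $Q_J:=\{y\in Q:y\cdot\nu\in J\}$. If $t\in J$, the datum has no jump in $rQ\setminus rQ_J$. By \eqref{e:sub}, its minimum value on $rQ$ is then at most that on $rQ_J$. Hence
\[
\limsup_{r\to\infty}\int_Jh_r\dd t\le\lim_{r\to\infty}r^{-n}\mu_{\zeta,\nu}(\omega,rQ_J)=g\,\mathcal L^1(J).
\]
The same bound holds for the at most two components of $I\setminus\overline J$. Since $\int_Ih_r\dd t\to g$, it follows that $\int_Jh_r\dd t\to g\,\mathcal L^1(J)$.

By \eqref{e:lip}, the functions $h_r$ are $c|\zeta|$-Lipschitz on $I$, uniformly in $r$. Taking $J=(t_0-\delta,t_0+\delta)$, we get $\limsup_r|h_r(t_0)-g|\le c|\zeta|\delta$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:formulas} and~\ref{t:main}]
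Let $\Omega'$ be the intersection of the events given by Propositions~\ref{p:volume} and~\ref{p:surface}. By \eqref{e:sub}, the quotients in \eqref{e:vol} and \eqref{e:surf} are bounded uniformly in $\omega$ and $r$. The assertion on expectations thus follows by dominated convergence, and Theorem~\ref{t:formulas} is proved. For $\omega\in\Omega'$ the integrand $f_\omega$ satisfies \eqref{e:hyp}, so Theorem~\ref{t:det} gives Theorem~\ref{t:main}.
\end{proof}

\end{document}
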